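\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Det}{Det}

\begin{document}
\title[Feynman transform and the master equation]{Feynman transform and the quantum master equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Barannikov's theorem, which identifies algebras over the Feynman transform of a twisted modular operad with solutions of the quantum master equation. All twistings are treated at once. The correspondence follows from one equation for the inclusion of the generators. The identities of the underlying differential graded Lie algebra, and the vanishing of the square of the Feynman differential, follow from one involution on a set of graphs with two edges.
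\end{abstract}
\maketitle

\section{Introduction.}

The Feynman transform of Getzler and Kapranov \cite{GK} is a cobar construction in which trees are replaced by graphs of any genus. Its basic examples are the graph complexes of \cite{Kon}. Barannikov showed \cite[Theorem 1]{Bar} that an algebra over the Feynman transform of a twisted modular operad $\cP$ is the same thing as a solution of the quantum master equation in a differential graded Lie algebra built from $\cP$. A commutative case had been studied in \cite{Mar}. The theorem was treated again in \cite{KWZ} and \cite{DJM}, extended to Feynman categories in \cite{KW}, and placed within Koszul duality in \cite{DSVV}.

This note proves the theorem in full, including the Lie algebra identities; see Theorem \ref{main} in Section \ref{lie}. There are two steps. First, the formula for the Feynman differential says that the inclusion of the generators solves the master equation, and the correspondence results from applying a morphism to this formula. Second, a certain sum over graphs with two edges changes sign when the edges are exchanged. Its parts with one, two and three vertices are $\Delta^2=0$, the Leibniz rule for $\Delta$, and the Jacobi identity.

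The first step is the familiar argument with the universal twisting morphism \cite[Section 6.5]{LV}. Its modular version and the convolution operad appear in \cite{DSVV}, the work closest to this one, and some reduction to generators is part of every proof I know. Exchanging two odd edges is the usual reason why a graph differential squares to zero \cite{Kon}, \cite{GK}, and it is a guiding principle of \cite{KWZ}, \cite{KW}. I claim neither idea. The simplification comes from making the exchange on the set of all graphs with a \emph{fixed set of flags}. Then no symmetry factors arise, and the relations between the elementary compositions need not be listed or checked one at a time. The proof uses only the definitions of \cite{GK}; even $d_{\cF}^2=0$ is deduced and not quoted.

Section \ref{ops} recalls these definitions and introduces the operations. Section \ref{feyn} contains the first step. Section \ref{lie} contains the second step, the theorem, and a comparison with the earlier proofs.

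Notations: $k$ is a field of characteristic zero. Complexes are $\mathbb{Z}$-graded, differentials have degree $-1$, $V[1]_j=V_{j+1}$, and $\bar x$ is the parity of $x$. The symbol $\Hom$ stands for linear maps of all degrees. Tensor products of elements and of maps obey the Koszul sign rule.

\section{Twisted modular operads and convolution.}\label{ops}

\subsection{Graphs and compositions.}
A stable $\bS$-module $\cA$ consists of complexes $\cA((I,b))$, where $I$ is a finite set and $b\geq0$. They are functorial in bijections of $I$ and vanish unless $2b+|I|>2$. For $I=\{1,\dots,n\}$ one writes $\cA((n,b))$.

A graph $G$ is a finite set of flags, decomposed into blocks $\Leg(v)$ called vertices, together with an involution. The two-element orbits of the involution are the edges, and its fixed points form the set $\Leg(G)$ of legs. A stable graph is a connected graph with integers $b(v)\geq0$ such that $2b(v)+|\Leg(v)|>2$. Its genus is $b(G)=\sum_v b(v)+\dim H_1(G)$. Put
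\[
\cA((G))=\bigotimes_v\cA((\Leg(v),b(v))).
\]
Contracting a set $J$ of edges gives a stable graph $G/J$. Each vertex $v$ of $G/J$ is the image of a stable graph $G_v$ of genus $b(v)$ with legs $\Leg(v)$.

A cocycle $\cD$ assigns to each stable graph a graded line $\cD(G)$, equal to $k$ if there are no edges. It is functorial in isomorphisms and comes with natural associative identifications $\cD(G)=\cD(G/J)\otimes\bigotimes_v\cD(G_v)$. The cocycle $\cK$ is defined by regarding edges as anticommuting symbols of degree $-1$. The line $\cK(G)$ is spanned by the product of all the edges, and the identifications are given by multiplication. Put $\cD^\vee=\cK\otimes\cD^{-1}$.

A modular $\cD$-operad is a stable $\bS$-module $\cP$ with chain maps
\[
\mu_G:\cD(G)\otimes\cP((G))\to\cP((\Leg(G),b(G))).
\]
These maps are identities for graphs without edges, are \emph{equivariant} under isomorphisms of graphs, and are \emph{associative}:
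\begin{equation}\label{assoc}
\mu_G=\mu_{G/J}\circ\Big(1\otimes\bigotimes_v\mu_{G_v}\Big).
\end{equation}
I speak of graded operads when differentials are disregarded. A \emph{derivation along} a morphism $\psi$ of graded operads is a homogeneous map $\theta$ of $\bS$-modules such that, for every $G$,
\[
\theta\circ\mu_G=\mu_G\circ\Big(1\otimes\sum_v\psi\otimes\dots\otimes\theta\otimes\dots\otimes\psi\Big),
\]
with $\theta$ placed at the vertex $v$. By this formula, a derivation that vanishes on generators is zero. A differential is a derivation along the identity.

\subsection{Convolution.}
Fix a cocycle $\cD$ and a modular $\cD$-operad $\cP$, with $\cP((n,b))$ finite-dimensional in each degree as in \cite{Bar}. Let $\cC$ be its graded dual. Transposing the compositions gives chain maps
\[
\delta_G:\cC((\Leg(G),b(G)))\to\cD^{-1}(G)\otimes\cC((G)).
\]
The definition of the Feynman transform presupposes that they land in the ordinary tensor product, which is automatic if the $\cP((n,b))$ are finite-dimensional. They are equivariant and satisfy
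\begin{equation}\label{coassoc}
\delta_G=\Big(1\otimes\bigotimes_v\delta_{G_v}\Big)\circ\delta_{G/J}.
\end{equation}

Let $\cQ$ be any modular $\cD^\vee$-operad. Put $\cH((I,b))=\Hom(\cC((I,b)),\cQ((I,b)))$, with differential
\[
dx=(-1)^{\bar x}x\circ d_{\cC}-d_{\cQ}\circ x .
\]
This is the negative of the usual one, as in the master equation of \cite{Bar}. For $\omega\in\cK(G)$ and $x\in\cH((G))$, viewed as a map $\cC((G))\to\cQ((G))$, define
\begin{equation}\label{conv}
\mu_G^{\cH}(\omega\otimes x)=\mu_G^{\cQ}\circ(\omega\otimes1\otimes x)\circ\delta_G .
\end{equation}
Here $\omega\otimes1$ maps $\cD^{-1}(G)$ to $\cD^\vee(G)$.

\emph{These compositions make $\cH$ a modular $\cK$-operad.} They are equivariant chain maps because $\mu_G^{\cQ}$ and $\delta_G$ are. For associativity, regroup the argument as $\omega'\otimes\bigotimes_v(\omega_v\otimes x_v)$, where $\omega'\in\cK(G/J)$, $\omega_v\in\cK(G_v)$ and $x_v\in\cH((G_v))$. Substituting \eqref{assoc} and \eqref{coassoc} into \eqref{conv} gives
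\[
\mu^{\cQ}_{G/J}\circ\Big(\omega'\otimes1\otimes\bigotimes_v\big(\mu^{\cQ}_{G_v}\circ(\omega_v\otimes1\otimes x_v)\circ\delta_{G_v}\big)\Big)\circ\delta_{G/J},
\]
which is $\mu^{\cH}_{G/J}\big(\omega'\otimes\bigotimes_v\mu^{\cH}_{G_v}(\omega_v\otimes x_v)\big)$. Thus the twisting $\cD$ has cancelled, and no sign depending on it will occur below.

\subsection{The operator $\Delta$ and the bracket.}
Consider the graded space
\[
F(\cQ)=\prod_{n,b}\cH((n,b))^{\bS_n}
\]
of maps of $\bS$-modules $\cC\to\cQ$. I view its elements as families $x_{I,b}\in\cH((I,b))$ compatible with all bijections of finite sets.

There are two kinds of graphs with legs $I$, genus $b$ and one edge $e=\{f,f'\}$. The graph $G_{I,b}$ has one vertex, of genus $b-1$. The graph $G_{I_1,I_2,b_1,b_2}$ has vertices $I_1\sqcup\{f\}$ and $I_2\sqcup\{f'\}$, of genera $b_1$ and $b_2$. They give two operations of degree $-1$ on $F(\cQ)$:
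\begin{align}
(\Delta x)_{I,b}&=\mu^{\cH}_{G_{I,b}}\big(e\otimes x_{I\sqcup\{f,f'\},b-1}\big),\label{delta}\\
\{x,y\}_{I,b}&=\sum_{\substack{I_1\sqcup I_2=I\\ b_1+b_2=b}}\mu^{\cH}_{G_{I_1,I_2,b_1,b_2}}\big(e\otimes x_{I_1\sqcup\{f\},b_1}\otimes y_{I_2\sqcup\{f'\},b_2}\big).\label{bracket}
\end{align}
Terms with an unstable graph are omitted. Exchanging $f$ and $f'$ fixes the symbol $e$. So it does not matter which of the two flags carries $x$ in \eqref{bracket}, and
\begin{equation}\label{sym}
\{x,y\}=(-1)^{\bar x\bar y}\{y,x\}.
\end{equation}
Since the $\mu^{\cH}_G$ are chain maps and $e$ is odd,
\begin{equation}\label{chain}
d\Delta+\Delta d=0,\qquad d\{x,y\}+\{dx,y\}+(-1)^{\bar x}\{x,dy\}=0 .
\end{equation}
Finally, \eqref{conv} shows that a morphism $\psi:\cQ\to\cQ'$ of graded operads satisfies
\begin{equation}\label{nat}
\psi\circ\Delta x=\Delta(\psi\circ x),\qquad \psi\circ\{x,y\}=\{\psi\circ x,\psi\circ y\}.
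\end{equation}

\section{Morphisms from the Feynman transform.}\label{feyn}

As a graded operad, the Feynman transform $\cF=\cF_{\cD}\cP$ is the free modular $\cD^\vee$-operad on $\cC$:
\[
\cF((I,b))=\bigoplus_{G}\big(\cD^\vee(G)\otimes\cC((G))\big)_{\Aut(G)} .
\]
The sum is over isomorphism classes of stable graphs with legs $I$ and genus $b$. The inclusion of the generators is an element $\iota\in F(\cF)_0$.

The differential $d_{\cF}$ acts on one vertex at a time, so it is a derivation along the identity. On a generator it is $d_{\cC}$ plus one term for each graph $G$ with a single edge $e$. That term is the map $e\otimes\delta_G$ followed by the projection onto the summand of $G$. In the normalization of \cite[Section 4]{Bar}, the loop has coefficient $1$, and the two-vertex graphs contribute half of the sum over ordered decompositions of $(I,b)$.

The projection just mentioned is $\mu_G^{\cF}\circ(1\otimes\bigotimes_v\iota)$. Hence, by \eqref{conv}, the term of $G$ is $\mu_G^{\cH}(e\otimes\bigotimes_v\iota)$, with $\cH$ formed for the target $\cF$. Comparing with \eqref{delta} and \eqref{bracket} gives
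\begin{equation}\label{univ}
d_{\cF}\circ\iota=\iota\circ d_{\cC}+\Delta\iota+\tfrac12\{\iota,\iota\}.
\end{equation}

\begin{proposition}\label{bij}
For any modular $\cD^\vee$-operad $\cQ$, the map $\widehat m\mapsto m=\widehat m\circ\iota$ is a bijection from the morphisms $\cF_{\cD}\cP\to\cQ$ onto the solutions $m\in F(\cQ)_0$ of
\begin{equation}\label{qme}
dm+\Delta m+\tfrac12\{m,m\}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\cF$ is free, $\widehat m\mapsto m$ is a bijection from the morphisms of graded operads onto $F(\cQ)_0$. Compose \eqref{univ} with $\widehat m$, use \eqref{nat}, and subtract $d_{\cQ}\circ m$. The result is
\[
(\widehat m\circ d_{\cF}-d_{\cQ}\circ\widehat m)\circ\iota=dm+\Delta m+\tfrac12\{m,m\}.
\]
The map in parentheses is a derivation along $\widehat m$. It is therefore zero if and only if it vanishes on the generators, that is, if and only if \eqref{qme} holds.
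\end{proof}

Other conventions replace the coefficients $1,\frac12$ in \eqref{univ} by nonzero constants $\alpha,\beta$. For example, weighting each graph by $1/|\Aut(G)|$ gives $\alpha=\beta=\frac12$. The proof is the same for any constants. Moreover, the substitution $m_{I,b}=\alpha^b(2\beta)^{-1}m'_{I,b}$ turns $dm+\alpha\Delta m+\beta\{m,m\}=0$ into \eqref{qme} for $m'$, so the choice does not affect the result.

\section{Differential graded Lie algebra $F(\cQ)[1]$.}\label{lie}

\subsection{Graphs with two edges.}
Fix $I$, $b$ and four further flags $f_1,f_1',f_2,f_2'$. Let $\Gamma_p$ be the set of stable graphs of genus $b$ on the set of flags $I\sqcup\{f_1,f_1',f_2,f_2'\}$, with edges $e_i=\{f_i,f_i'\}$ for $i=1,2$, and with vertices numbered $v_1,\dots,v_p$. Isomorphic graphs are not identified. An element of $\Gamma_p$ is thus an ordered partition of a fixed finite set, with a genus attached to each block. For homogeneous $x^1,\dots,x^p\in F(\cQ)$ put
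\[
T(x^1,\dots,x^p)_{I,b}=\sum_{G\in\Gamma_p}\mu^{\cH}_G\big(e_1e_2\otimes x^1_{\Leg(v_1),b(v_1)}\otimes\dots\otimes x^p_{\Leg(v_p),b(v_p)}\big).
\]
I evaluate this finite sum in two ways.

\emph{Exchanging the edges.} The involution $\tau=(f_1f_2)(f_1'f_2')$ permutes $\Gamma_p$. For each $G$ it is an isomorphism $G\to\tau G$ which fixes the legs and preserves the numbering of the vertices. It preserves the decorations, because each $x^i$ is compatible with bijections, and it sends $e_1e_2$ to $-e_1e_2$. By equivariance the terms of $G$ and $\tau G$ are opposite. Hence $T=-T$, and $T=0$.

\emph{Contracting $e_2$.} To give $G$ is to give the one-edge graph $G/e_2$, a vertex $v$ of it, and a graph $G_v$ with legs $\Leg(v)$, genus $b(v)$ and single edge $e_2$. Indeed, $G$ is recovered by replacing the block of $v$ with the blocks of $G_v$. Apply \eqref{assoc}, group the terms according to the numbers of the vertices met by $e_2$, and sum over $G_v$ first.

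If $e_2$ is a loop at $v_i$, this sum places $\Delta x^i$ at $v$. If $e_2$ joins $v_i$ to $v_j$ with $i<j$, it places $2\{x^i,x^j\}$ at $v$, the factor $2$ counting the two positions of $f_2$. In the same way, the remaining sum over $G/e_2$ applies $\Delta$ if that graph has one vertex, and twice the bracket if it has two. The only signs come from bringing the decorations of $G_v$ next to the odd symbol $e_2$. For $p=1,2,3$ this gives
\begin{align*}
T(x)&=\Delta^2x,\\
\tfrac12\,T(x,y)&=\Delta\{x,y\}+\{\Delta x,y\}+(-1)^{\bar x}\{x,\Delta y\},\\
\tfrac14\,T(x,y,w)&=\{\{x,y\},w\}+(-1)^{\bar y\bar w}\{\{x,w\},y\}+(-1)^{\bar x(\bar y+\bar w)}\{\{y,w\},x\}.
\end{align*}

All three right-hand sides therefore vanish. Together with \eqref{sym} and \eqref{chain}, these are the axioms of a differential graded Lie algebra, written before the shift. This proves the following statement.

\begin{proposition}\label{dgla}
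The bracket $[x,y]=(-1)^{\bar x}\{x,y\}$, where $\bar x$ is the parity in $F(\cQ)$, makes $F(\cQ)[1]$ a graded Lie algebra. The operators $d$ and $\Delta$ are anticommuting derivations of square zero, and \eqref{qme} is the Maurer--Cartan equation for the differential $d+\Delta$.
\end{proposition}

Nothing so far has used $d_{\cF}^2=0$, and this now follows. Take $\cQ=\cF$. The identities $T=0$ do not involve the differential, and \eqref{chain} requires only that $d_{\cF}$ be a derivation. Equation \eqref{univ} reads $d\iota=-\Delta\iota-\frac12\{\iota,\iota\}$, so
\[
d_{\cF}^2\circ\iota=d^2\iota=\Delta d\iota+\{d\iota,\iota\}=-T(\iota)-\tfrac14T(\iota,\iota)-\tfrac1{24}T(\iota,\iota,\iota)=0 .
\]
The square of an odd derivation is a derivation, hence $d_{\cF}^2=0$.

\subsection{Algebras over $\cF_{\cD}\cP$.}
Let $V$ be a complex with a symmetric or antisymmetric inner product of degree $l$, given by a chain map $B:V^{\otimes2}\to k[-l]$. Its endomorphism operad has $\cE[V]((I,b))=V^{\otimes I}$ for stable $(I,b)$, and composes by contracting with $B$ along the edges. Its twisting is $\cK^{l}$ in the symmetric case and $\cK^{l-2}\cL$ in the antisymmetric case, where
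\[
\cL(G)=\Det(\Flag(G))\otimes\Det^{-1}(\Leg(G))
\]
and $\Det(S)$ is the top exterior power of $k^S$, placed in degree $-|S|$. Since $\cL^2\simeq\cK^4$, this twisting is $\cD^\vee$ for $\cD=\cK^{1-l}$ and $\cD=\cK^{-1-l}\cL$ respectively. An $\cF_{\cD}\cP$-algebra structure on $V$ is by definition a morphism $\cF_{\cD}\cP\to\cE[V]$.

It remains to write \eqref{qme} in the notation of \cite{Bar}. For $\cQ=\cE[V]$ we have
\[
F(\cE[V])=\prod_{n,b}\big(V^{\otimes n}\otimes\cP((n,b))\big)^{\bS_n}.
\]
Here $V^{\otimes n}\otimes\cP((n,b))$ means $\Hom(\cC((n,b)),V^{\otimes n})$. This is the ordinary tensor product if $V$ or $\cP((n,b))$ is finite-dimensional, and its completion in general. The direct sum over $n,b$ written in \cite{Bar} has to be read as this product, since an algebra may have infinitely many nonzero operations.

As $\delta_G$ is the transpose of $\mu_G^{\cP}$, formula \eqref{conv} becomes $\mu_G^{\cH}=\mu_G^{\cE[V]}\otimes\mu_G^{\cP}$, with $\cK=\cD^\vee\otimes\cD$. For a graph with one edge, write $e=e'\otimes e''$, where $e'\in\cD^\vee(G)$ is the generator on which $\mu_G^{\cE[V]}$ is the contraction $B_{f,f'}$. Denote $\mu_G^{\cP}(e''\otimes-)$ by $\xi_{f,f'}$ for the loop and by $\phi_{f,f'}$ for a two-vertex graph. Then for $m$ of degree zero we have $dm=-(d_V+d_{\cP})m$ and
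\begin{align*}
(\Delta m)_{I,b}&=(B_{f,f'}\otimes\xi_{f,f'})\,m_{I\sqcup\{f,f'\},b-1},\\
\{m,m\}_{I,b}&=\sum_{\substack{I_1\sqcup I_2=I\\ b_1+b_2=b}}(B_{f,f'}\otimes\phi_{f,f'})\big(m_{I_1\sqcup\{f\},b_1}\otimes m_{I_2\sqcup\{f'\},b_2}\big).
\end{align*}
These are the operations of \cite[Sections 4 and 5]{Bar}. There the sum over subsets $I_1$ of size $n_1$ is also written as $\frac1{n_1!\,n_2!}\sum_{\sigma\in\bS_n}\sigma$ applied to one of its terms.

Finally, put $m(z)=\sum_{n,b}z^bm_{n,b}$. The operator $\Delta$ raises the genus by one, and the bracket adds genera. So the genus $b$ part of \eqref{qme} is the coefficient of $z^b$ in
\begin{equation}\label{qmez}
dm(z)+z\Delta m(z)+\tfrac12\{m(z),m(z)\}=0 .
\end{equation}
Propositions \ref{bij} and \ref{dgla} for $\cQ=\cE[V]$ now give Barannikov's theorem.

\begin{theorem}\label{main}
Let $V$ be a complex with a symmetric (respectively antisymmetric) inner product of degree $l\in\mathbb{Z}$. Let $\cP$ be a modular $\cD$-operad, where $\cD=\cK^{1-l}$ (respectively $\cD=\cK^{-1-l}\cL$). Restriction to the generators is a bijection from the $\cF_{\cD}\cP$-algebra structures on $V$ onto the degree zero elements
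\[
m\in\prod_{n,b}\big(V^{\otimes n}\otimes\cP((n,b))\big)^{\bS_n}
\]
that satisfy the quantum master equation \eqref{qmez}. These elements are the Maurer--Cartan elements of the differential graded Lie algebra $F(\cE[V])[1]$.
\end{theorem}

The two propositions hold for every cocycle and every target, so they also cover the extension stated in \cite[Section 5.2]{Bar}.

In \cite{Bar} the master equation is obtained by a computation in components, with separate formulas for the two kinds of inner product. The Lie identities are then read off from a vector field on a graded scheme of morphisms, whose square vanishes because $d_{\cF}^2=0$ by \cite{GK}. The present proof needs no scheme of morphisms, and the last implication runs in the opposite direction.

The treatments in \cite{DJM} and \cite{DSVV} work with the presentation of modular operads by one-edge operations and a list of quadratic relations, and \cite{KWZ} establishes the identities one at a time. Here the graphs with two edges are never classified. For instance, $\Delta\{x,y\}$ is not split according to whether $e_1$ is a loop at $x$, a loop at $y$, or parallel to $e_2$. The single involution $\tau$ accounts for all of these cases, and for the other two identities as well.

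\begin{thebibliography}{DSVV}

\bibitem[Bar]{Bar} S.~Barannikov, \emph{Modular operads and Batalin-Vilkovisky geometry}, Int. Math. Res. Not. (2007), rnm075; arXiv:1710.08442.

\bibitem[DJM]{DJM} M.~Doubek, B.~Jur\v{c}o, K.~M\"unster, \emph{Modular operads and the quantum open-closed homotopy algebra}, arXiv:1308.3223.

\bibitem[DSVV]{DSVV} V.~Dotsenko, S.~Shadrin, A.~Vaintrob, B.~Vallette, \emph{Deformation theory of cohomological field theories}, arXiv:2006.01649.

\bibitem[GK]{GK} E.~Getzler, M.~Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998), 65--126.

\bibitem[KW]{KW} R.~Kaufmann, B.~Ward, \emph{Feynman categories}, Ast\'erisque 387 (2017); arXiv:1312.1269.

\bibitem[KWZ]{KWZ} R.~Kaufmann, B.~Ward, J.~Z\'u\~niga, \emph{The odd origin of Gerstenhaber brackets, Batalin-Vilkovisky operators, and master equations}, J. Math. Phys. 56 (2015), 103504; arXiv:1208.5543.

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

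\bibitem[LV]{LV} J.-L.~Loday, B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Mar]{Mar} M.~Markl, \emph{Loop homotopy algebras in closed string field theory}, Comm. Math. Phys. 221 (2001), 367--384; arXiv:hep-th/9711045.

\end{thebibliography}
\end{document}
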